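# A short proof of the algebraization theorem for webs in dimension greater than two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Trépreau's theorem: for $n\ge3$ and $d\ge2n$, a codimension one $d$-web on $(\mathbb C^n,0)$ is algebraizable if it has $2d-3n+1$ abelian relations with independent $1$-jets. This covers the webs of maximal rank. Counting the roots of one polynomial replaces the second-order differential conditions and the computation based on them. Taking a greatest common divisor replaces the construction of an algebraic surface and the theory of linear systems on it.

## 1. Introduction

### 1.1. Webs and their rank

All objects are holomorphic. The letter $M$ denotes a ball centred at $0\in\mathbb C^n$, which will be shrunk finitely many times. A property holds for *generic* $x$ if it holds outside a proper analytic subset of $M$.

A *$d$-web* is given by functions $u_1,\dots,u_d$ on $M$, any $n$ of which have independent differentials at every point. Its *leaves* are the level hypersurfaces of these functions. An *abelian relation* is a $d$-tuple $z=(z_1,\dots,z_d)$, with $z_\alpha$ a function of $u_\alpha$, such that
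$$\sum_\alpha z_\alpha\,du_\alpha=0 .$$
We write $dz_\alpha=z'_\alpha\,du_\alpha$. The *rank* of the web is the dimension of the space of germs of abelian relations at $0$. By results of Bol and Chern it is at most
$$\pi(n,d)=\sum_{q\ge1}\max\bigl(0,\ d-q(n-1)-1\bigr),$$
and the web has *maximal rank* when equality holds.

### 1.2. The algebraization problem

Suppose that a curve $\Gamma\subset\mathbb P^n$ of degree $d$ meets a hyperplane transversally in $d$ points in general position. Near this hyperplane the dual space carries a $d$-web, each leaf of which consists of the hyperplanes through one point of $\Gamma$. Such a web is *algebraic*. A web is *algebraizable* if a local biholomorphism makes it algebraic.

Abel's theorem turns the abelian differentials of $\Gamma$ into abelian relations, and in this way Castelnuovo's extremal curves give webs of maximal rank. The problem, which goes back to Blaschke's school [BB], is to decide whether there are others.

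### 1.3. Statement of the main result

**Theorem 1.1** (Trépreau). *For $n\ge3$ and $d\ge2n$, every $d$-web of maximal rank on $(\mathbb C^n,0)$ is algebraizable.*

We prove it in the stronger form obtained in [T], which is Theorem 2.2 below.

Bol [Bo] settled the case $n=3$. Chern and Griffiths [CG1] took up the general case, but their argument had a gap [CG2]. Trépreau [T] gave the first complete proof, and Pereira and Pirio give a full account of it in [PP, Chapter 5]. Higher codimension is treated in [PT], which does not reprove the codimension one case.

These proofs attach a rational normal curve $C(x)$ to each $x\in M$. Two difficult steps follow.

1. The curves are shown to sweep out a surface. In [T] this requires a system of second-order equations for the $u_\alpha$, and then a long computation.
2. The surface is shown to be algebraic, and the curves are shown to lie in a linear system on it. In [T] this uses Chow varieties and a theorem of Enriques [E].

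We keep the curves $C(x)$. Sections 2–4 recall their construction, with proofs, and contain nothing essentially new. Our contribution lies in the two steps above. The first is reduced to the fact that a polynomial of degree at most $d-n+2$ with $d$ roots is zero (Lemma 5.1). The second is bypassed: we obtain linearizing coordinates directly, as coefficients of greatest common divisors of polynomials (Section 6). No second-order equation and no algebraic surface appears.

### 1.4. The converse of Abel's theorem

Like the earlier proofs, ours ends with the following classical result of Blaschke–Howe and Bol [Bo]; see also Griffiths [G].

**Theorem 1.2.** *Suppose that the leaves of a web are pieces of hyperplanes, and that it has an abelian relation with no identically zero component. Then the web is algebraic.*

This is the only result on webs that we quote. We also use the rank theorem, Hurwitz's theorem on zeros, and the following textbook facts.

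* An injective holomorphic map between manifolds of equal dimension is a biholomorphism onto an open set.
* A projection of a constructible set is constructible (Chevalley).
* Every finitely generated extension $K\neq\mathbb C$ of $\mathbb C$ is the function field of a normal projective variety. On such a variety, principal divisors have degree $0$, nonzero effective divisors have positive degree, and a function whose divisor is zero is constant.

### 1.5. The excluded cases

Theorem 1.1 fails for $n=2$, as Bol's $5$-web shows. It also fails for $n+2\le d\le 2n-1$; see [T, §1.5]. Below, the hypothesis $n\ge3$ is needed only for the inequality $d-n+2<d$ in Lemma 5.1.

## 2. Chern's bound and a sharper form of Theorem 1.1

### 2.1. Powers of linear forms

Fix $x\in M$ and put $\xi_\alpha=du_\alpha(x)$.

**Lemma 2.1.** *Any set of at most $q(n-1)+1$ of the powers $\xi_\alpha^q$ is linearly independent.*

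*Proof.* Single out one index, and split the others into $q$ groups of size at most $n-1$. For each group choose a tangent vector killed by the $\xi_\alpha$ of that group, but not by the distinguished form. The symmetric product of these $q$ vectors pairs nontrivially with the distinguished power and trivially with the others. ∎

### 2.2. Relations of given order

Let $z$ be an abelian relation vanishing to order at least $q$ at $x$, and write $z_\alpha=b_\alpha(u_\alpha-u_\alpha(x))^q+\cdots$. The terms of lowest order in $\sum z_\alpha du_\alpha=0$ give
$$\sum_\alpha b_\alpha\,\xi_\alpha^{q+1}=0. \tag{2.1}$$
By Lemma 2.1, the possible vectors $b$ form a space of dimension at most $\max(0,d-(q+1)(n-1)-1)$. Summing over $q\ge0$ gives the bound $\pi(n,d)$.

For a web of maximal rank, each of these estimates is an equality at $x=0$. If $d\geq 2n$, the cases $q=0,1$ then provide $(d-n)+(d-2n+1)$ relations with independent $1$-jets.

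### 2.3. The sharper statement

Theorem 1.1 is therefore contained in the following.

**Theorem 2.2** (Trépreau). *Let $n\ge3$ and $d\ge2n$. A $d$-web on $(\mathbb C^n,0)$ with $2d-3n+1$ abelian relations whose $1$-jets at $0$ are linearly independent is algebraizable.*

From now on we assume these hypotheses. Let $E$ be the span of the given relations. Shrink $M$ so that their $1$-jets are independent at every point. Put
$$k=d-2n,\qquad r=d-n-1=k+n-1,\qquad F_x=\{z\in E:\ z(x)=0\}.$$

**Lemma 2.3.** *After shrinking $M$, the following hold for all $x\in M$.*

1. *$\dim E/F_x=r+1$ and $\dim F_x=k+1$. The squares $\xi_\alpha^2$ span a space of dimension $2n-1$.*
2. *For each $\alpha$, some $z\in E$ has $z_\alpha(x)\ne0$, and some $z\in F_x$ has $z'_\alpha(x)\neq0$.*
3. *$F_x\cap F_y=0$ for all $y\ne x$ in $M$.*

*Proof.* By (2.1), the map $z\mapsto z(x)$ embeds $E/F_x$ in the space of linear relations among the $\xi_\alpha$, which has dimension $d-n$. Likewise $z\mapsto z'(x)$ embeds $F_x$ in the space of linear relations among the $\xi_\alpha^2$, which has dimension at most $d-2n+1$. These two numbers add up to $\dim E$. So both embeddings are onto and the second bound is attained. This gives (1).

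It also gives (2), since $\xi_\alpha$ is a combination of any $n$ other forms, and $\xi_\alpha^2$ is a combination of any $2n-1$ other squares.

Suppose (3) fails on every ball. Then there are points $x_j\ne y_j$ tending to $0$, and unit vectors in $F_{x_j}\cap F_{y_j}$. Along a subsequence these vectors tend to a nonzero $z\in F_0$, and $(x_j-y_j)/|x_j-y_j|$ tends to a vector $v\neq0$. In the limit, $z'_\alpha(0)\,du_\alpha(0)(v)=0$ for all $\alpha$. Hence at most $n-1$ of the numbers $z'_\alpha(0)$ are nonzero. By (2.1) and Lemma 2.1 they all vanish. So $z$ has zero $1$-jet, a contradiction. ∎

By (2), a general element of $E$ has no identically zero component. In view of Theorem 1.2, **it suffices to find coordinates near $0$ in which all leaves lie in hyperplanes.**

## 3. The first-order condition

### 3.1. Statement

The next lemma is Castelnuovo's, in the form introduced into web geometry in [CG1]. The proof is the classical one; compare [T, §2.5].

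**Lemma 3.1.** *Let $d\ge2n+1$. After shrinking $M$, there are a coframe $\omega_0,\dots,\omega_{n-1}$, nowhere zero functions $h_\alpha$, and functions $\theta_\alpha$ with pairwise distinct values at each point, such that*
$$du_\alpha=h_\alpha\sum_{\mu=0}^{n-1}\theta_\alpha^\mu\,\omega_\mu,\qquad \alpha=1,\dots,d. \tag{3.1}$$

### 3.2. Proof

Write $du_\alpha=\sum_{i=1}^n y_i(\alpha)\,du_i$. At a given point of $M$, regard the $y_i$ as functions on $\{1,\dots,d\}$. Then $y_i(\alpha)=\delta_{i\alpha}$ for $\alpha\le n$, and $y_i(\alpha)\ne0$ for $\alpha>n$.

Let $W$ be the span of the $y_i$, and $W^2$ the span of their pairwise products. A nonzero element of $W$ has at most $n-1$ zeros. By Lemmas 2.1 and 2.3, $\dim W^2=2n-1$, and evaluation at any $2n-1$ indices is an isomorphism $W^2\to\mathbb C^{2n-1}$.

The elements of $W^2$ vanishing at $1,\dots,n$ therefore have the basis $y_1y_2,\dots,y_1y_n$. So for $3\le j\le n$ we can write
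$$y_2y_j=y_1\ell_j,\qquad \ell_j\in\operatorname{span}(y_2,\dots,y_n).$$
The element $\ell_j$ is unique, so it depends holomorphically on the point.

Let $i,j\ge3$ be distinct. Since $y_1(\ell_jy_i-\ell_iy_j)=0$, the element $\ell_jy_i-\ell_iy_j$ of $W^2$ vanishes at every $\alpha>n$. It also vanishes at every $\alpha\le n$ other than $i,j$. It thus has at least $d-2\ge2n-1$ zeros, and is zero. Evaluating at $i$ gives $\ell_j(i)=0$. Hence $\ell_j=a_jy_2+b_jy_j$, and
$$\frac1{y_1}=\frac{a_j}{y_j}+\frac{b_j}{y_2}\qquad\text{on }\{\alpha>n\}.$$

No two of the $y_i$ are proportional on $\{\alpha>n\}$, so $a_j\ne0$. Put $\tau_\alpha=(1/y_1(\alpha),1/y_2(\alpha))$. We have found pairwise non-proportional linear forms $\lambda_1,\dots,\lambda_n$ on $\mathbb C^2$ with $1/y_j(\alpha)=\lambda_j(\tau_\alpha)$ for $\alpha>n$.

After a general constant linear change of coordinates in $\mathbb C^2$, and after shrinking $M$, we may write
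$$\tau_\alpha=\kappa_\alpha\cdot(\theta_\alpha,1)\quad(\alpha>n),\qquad \lambda_j(t,1)=\rho_j\,(t-\theta_j)\quad(j\le n),$$
with $\kappa_\alpha$ and $\rho_j$ nowhere zero. Define the $\omega_\mu$ by
$$\sum_\mu t^\mu\omega_\mu=\sum_{j\le n}\frac{du_j}{\rho_j}\prod_{i\le n,\ i\ne j}(t-\theta_i).$$
At $t=\theta_\alpha$ this is a nonzero multiple of $du_\alpha$, both for $\alpha\le n$ and for $\alpha>n$. General position shows that the $\theta_\alpha$ are distinct and that the $\omega_\mu$ form a coframe. ∎

## 4. Beginning of the proof: the construction of Poincaré and Blaschke

### 4.1. Introduction

The construction in this section originates with Poincaré [P]. It was developed by Blaschke and Bol [BB], and the formula (4.1) is taken from [T].

Let $\mathbb P(E^*)$ be the space of lines in $E^*$, and let $\Pi(x)\subset\mathbb P(E^*)$ be the annihilator of $F_x$. By Lemma 2.3(2), the linear form $z\mapsto z_\alpha(x)$ defines a point $p_\alpha(x)\in\Pi(x)$. This point depends only on $u_\alpha(x)$.

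### 4.2. The case $d=2n$

Here $\dim E=n+1$ and $\dim F_x=1$. By Lemma 2.3(3), the holomorphic map $x\mapsto F_x$ from $M$ to $\mathbb P(E)=\mathbb P^n$ is injective. It is therefore a chart. It sends the leaf of $u_\alpha$ through $a$ into the hyperplane $\{z: z_\alpha(a)=0\}$. This proves the theorem for $d=2n$, and we assume from now on that $d\ge2n+1$.

### 4.3. The curves $C(x)$

Let $\mathcal P_j$ be the space of complex polynomials in $t$ of degree at most $j$. For $z\in E$ put
$$\hat z(x,t)=\sum_\alpha h_\alpha(x)z_\alpha(x)\prod_{\beta\ne\alpha}\bigl(t-\theta_\beta(x)\bigr). \tag{4.1}$$
Then
$$\hat z(x,\theta_\alpha(x))=c_\alpha(x)\,z_\alpha(x), \tag{4.2}$$
where $c_\alpha$ is nowhere zero and does not depend on $z$.

**Lemma 4.1.** *The map $z\mapsto\hat z(x,\cdot)$ sends $E$ onto $\mathcal P_r$, with kernel $F_x$.*

*Proof.* By (3.1), $\sum_\alpha h_\alpha z_\alpha\theta_\alpha^\mu=0$ for $0\le\mu<n$. So $\sum_\alpha h_\alpha z_\alpha/(t-\theta_\alpha)=O(t^{-n-1})$ at infinity, and $\hat z$ has degree at most $d-n-1=r$. The kernel is $F_x$ by (4.2). Finally, $\dim E/F_x=r+1$. ∎

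Let $Z(x,t)\in E^*$ be the form $z\mapsto\hat z(x,t)$. Let $p(x,t)\in\mathbb P(E^*)$ be its class, and put
$$C(x)=\{p(x,t):t\in\mathbb C\}\subset\Pi(x).$$
By Lemma 4.1, $t\mapsto p(x,t)$ is an injective immersion. Its image $C(x)$ is a rational normal curve with the point at infinity omitted. By (4.2), $p(x,\theta_\alpha(x))=p_\alpha(x)$.

## 5. Continuation of the proof: two curves meet in $n-1$ points

### 5.1. The main lemma

**Lemma 5.1.** *The map $p:M\times\mathbb C\to\mathbb P(E^*)$ has rank at most $2$ everywhere. It has rank $2$ at the points $(x,\theta_\alpha(x))$.*

The rank statement and the operator $D$ below are Trépreau's. The proof by counting roots replaces the computations of [T, §§3.3, 5.2–5.4].

*Proof.* Let $\partial_0,\dots,\partial_{n-1}$ be the frame dual to the $\omega_\mu$. Fix $x$ and $\mu\le n-2$. For $z\in E$ put
$$Dz(t)=t\,(\partial_\mu\hat z)(x,t)-(\partial_{\mu+1}\hat z)(x,t).$$
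This defines a linear map $D:E\to\mathcal P_{r+1}$. We claim:

$(*)$ *If $\hat z(x,\cdot)$ vanishes to order at least $2$ at $s\in\mathbb C$, then $Dz(s)=0$.*

First let $s=\theta_\alpha(x)$. By (3.1), the vector $X=s\,\partial_\mu-\partial_{\mu+1}$ at $x$ is killed by $du_\alpha$, hence by $dz_\alpha$. Differentiating (4.2) along $X$ gives
$$Dz(s)+\partial_t\hat z(x,s)\,d\theta_\alpha(X)=z_\alpha(x)\,dc_\alpha(X).$$
The hypothesis gives $\partial_t\hat z(x,s)=0$ and $z_\alpha(x)=0$. So $(*)$ holds at these $d$ values of $s$.

Now let $s$ be arbitrary, and write $\hat z(x,t)=(t-s)^2f(t)$ with $f\in\mathcal P_{r-2}$. By Lemma 4.1, there are $v,w\in E$ with $\hat v(x,t)=(t-s)f(t)$ and $\hat w(x,t)=f(t)$. For $\sigma\in\mathbb C$ put
$$z^\sigma=z-2(\sigma-s)\,v+(\sigma-s)^2\,w,\qquad\text{so that}\qquad \widehat{z^\sigma}(x,t)=(t-\sigma)^2f(t).$$
The function $\sigma\mapsto (Dz^\sigma)(\sigma)$ is a polynomial of degree at most
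$$r+3=d-n+2<d .$$
By the first case, it vanishes at the $d$ points $\theta_\alpha(x)$. It is therefore zero, and taking $\sigma=s$ proves $(*)$.

By duality, $(*)$ says that $t\,\partial_\mu Z-\partial_{\mu+1}Z$ lies in the span of $Z$ and $\partial_tZ$. So $Z$ and all its first derivatives lie in the span of $Z$, $\partial_tZ$ and $\partial_0Z$. Hence $p$ has rank at most $2$.

At $(x,\theta_\alpha(x))$, the image of $dp$ contains the tangent to $C(x)$, which lies in $\Pi(x)$. It also contains the image of $dp_\alpha$, which is not tangent to $\Pi(x)$ by Lemma 2.3(2). So the rank is $2$ there. ∎

### 5.2. Intersections

For $x\ne a$ put
$$F_x|_a=\{\hat z(a,\cdot):z\in F_x\}\subset\mathcal P_r .$$
This space has dimension $k+1$, because $F_x\cap F_a=0$. Its common roots are the values of $t$ for which $p(a,t)\in\Pi(x)$.

**Lemma 5.2.** *Fix $a\in M$.*

1. *For $x\ne a$, the set $C(a)\cap\Pi(x)$ has at most $n-1$ points. If it has $n-1$, then $F_x|_a=g\,\mathcal P_k$ for some $g\in\mathcal P_{n-1}$.*
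2. *A given point of $C(a)$ lies outside $\Pi(x)$ for generic $x$.*
3. *For generic $x$, the curves $C(x)$ and $C(a)$ have exactly $n-1$ common points.*

*Proof.* Assertion (1) follows from $\dim F_x|_a=k+1$ and $r=k+n-1$.

As in [T], consider the curve $\gamma\subset M$ defined by $u_\alpha=u_\alpha(a)$ for $1\le\alpha\le n-1$. For $x\in\gamma\setminus\{a\}$, the curve $C(x)$ passes through $p_1(a),\dots,p_{n-1}(a)$. By (1), these points make up all of $C(a)\cap\Pi(x)$. Using the indices $n,\dots,2n-2$ instead gives a disjoint set of points. So no point of $C(a)$ lies in every $\Pi(x)$. Since lying in $\Pi(x)$ is an analytic condition on $x$, this proves (2).

Let $\alpha\le n-1$. By Lemma 5.1 and the rank theorem, $p$ maps a neighbourhood of $(a,\theta_\alpha(a))$ onto a germ of smooth surface. Let $f_\alpha=0$ be an equation, on this germ, of the arc of $C(a)$ through $p_\alpha(a)$.

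Take $x_0\in\gamma\setminus\{a\}$ close to $a$. The function $t\mapsto f_\alpha(p(x_0,t))$ vanishes at $\theta_\alpha(x_0)$, and this zero is isolated by (1). By Hurwitz's theorem, it persists when $x_0$ is perturbed. So for all $x$ near $x_0$, the curve $C(x)$ meets $C(a)$ near each of the $n-1$ points $p_\alpha(a)$.

By Chevalley's theorem, meeting $C(a)$ in at least $n-1$ points is a constructible condition on the coefficients of the polynomial $Z(x,\cdot)$. The set of $x$ satisfying it is thus a finite union of differences of analytic subsets of $M$. This set has interior points, so it contains the complement of a proper analytic subset. Together with (1), this proves (3). ∎

### 5.3. The polynomials $g_a$

Shrink $M$ a last time, and choose a basis $e_0(x),\dots,e_k(x)$ of $F_x$ depending holomorphically on $x$. Fix a basis of $E$. Let $K$ be the field of meromorphic functions on $M$ generated over $\mathbb C$ by the coordinates of the $e_i$. It is finitely generated, and $K\ne\mathbb C$ because $F_x$ varies.

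**Lemma 5.3.** *Fix $a\in M$.*

1. *There are a nonzero $g_a\in K[t]$ of degree at most $n-1$ and a matrix $A\in GL_{k+1}(K)$ such that*
$$\langle Z(a,t),e_i\rangle=g_a(t)\sum_{j=0}^kA_{ij}\,t^j,\qquad i=0,\dots,k. \tag{5.1}$$
2. *Near every point other than $a$, we have $g_a=\lambda G$, where $\lambda$ is a meromorphic function and $G$ is a holomorphic map to $\mathcal P_{n-1}\setminus\{0\}$ satisfying $F_x|_a=G(x,\cdot)\,\mathcal P_k$.*

*Proof.* Put $f_i=\langle Z(a,\cdot),e_i\rangle\in K[t]$. At each $x\neq a$ these polynomials form a basis of $F_x|_a$. Consider the equations
$$(t^jg)\wedge f_0\wedge\dots\wedge f_k=0,\qquad j=0,\dots,k,$$
the exterior product being that of the vector space $\mathcal P_r$. They form a homogeneous linear system in the $n$ coefficients of $g\in\mathcal P_{n-1}$. The entries of this system are holomorphic functions belonging to $K$.

At a point $x\ne a$, a nonzero solution satisfies $g\mathcal P_k=F_x|_a$. It is then the greatest common divisor of $F_x|_a$, so it is unique up to a scalar. By Lemma 5.2, a nonzero solution exists for generic $x$, so all $n\times n$ minors vanish identically. The system therefore has rank exactly $n-1$ at every $x\ne a$, and also over $K$.

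Cramer's rule now gives a nonzero solution $g_a$ over $K$, and local holomorphic solutions $G$ as in (2). The families $(t^jg_a)_j$ and $(f_i)_i$ are bases of the same $K$-vector space, which gives $A$. ∎

The polynomial $g_a$ may be multiplied by any element of $K^*$. For $q=p(a,t)$ we write $g_a(q)$ for $g_a(t)$. This is a nonzero element of $K$, by (5.1) and Lemma 5.2(2).

## 6. End of the proof

### 6.1. Introduction

Think of $g_a(q)$ as an equation, in the variable $x$, for the condition that $C(x)$ passes through $q$. We shall show that, once normalized and for general choices, this equation does not depend on the curve $C(a)$ through $q$ used to compute it. The equations obtained will be the affine functions of the desired coordinates.

The underlying principle is classical, and is also behind Enriques' theorem: divisors that move in a family parametrized by a rational curve are linearly equivalent. Here it follows from (5.1) by taking contents, as in Gauss's lemma.

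### 6.2. The divisors $H_q$

Let $N$ be a normal projective variety with function field $K$. For a vector or matrix $w=(w_i)\neq0$ with entries in $K$, put
$$\operatorname{div}w=\sum_Y\ \min_i\operatorname{ord}_Y(w_i)\cdot Y,$$
where $Y$ runs over the prime divisors of $N$.

For a point $q$ lying on one of the curves $C(a)$, choose a representative in $E^*$ and define
$$H_q=\operatorname{div}\bigl(\langle q,e_0\rangle,\dots,\langle q,e_k\rangle\bigr).$$
The vector on the right is nonzero by Lemma 5.2(2). The divisor $H_q$ depends on $q$ alone.

Every $H_q$ is at least the divisor of the matrix of coordinates of the $e_i$. So the integers $\deg H_q$ have a minimum $\delta$. Call a point $q$ *ordinary* if $\deg H_q=\delta$. Call a curve $C(a)$ *ordinary* if it contains an ordinary point.

**Lemma 6.1.** *On an ordinary curve $C(a)$, all but finitely many points are ordinary. Any two ordinary points $q,q'\in C(a)$ satisfy*
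$$H_q-H_{q'}=\operatorname{div}\bigl(g_a(q)/g_a(q')\bigr).$$

*Proof.* Let $v(t)$ be the column vector $(1,t,\dots,t^k)$. For $q=p(a,t)$, formula (5.1) gives
$$H_q=\operatorname{div}g_a(q)+\operatorname{div}\bigl(Av(t)\bigr).$$
Clearly $\operatorname{div}(Av(t))\ge\operatorname{div}A$. We check that equality holds for all but finitely many $t$.

* If $A$ and $A^{-1}$ have no pole along $Y$, then both $Av(t)$ and $A$ have order $0$ along $Y$, for every $t$.
* Let $Y$ be one of the finitely many other prime divisors. Divide $A$ by an entry of least order along $Y$, and restrict to $Y$. The result is a nonzero matrix over the field $\mathbb C(Y)$, and it kills $v(t)$ for at most $k$ values of $t$. For all other $t$, the two orders along $Y$ agree.

Principal divisors have degree zero. So the least value of $\deg H_q$ on $C(a)$ is $\deg\operatorname{div}A$, and it is attained exactly where $\operatorname{div}(Av(t))=\operatorname{div}A$. As $C(a)$ is ordinary, this least value is $\delta$. The ordinary points of $C(a)$ are thus those for which
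$$H_q=\operatorname{div}g_a(q)+\operatorname{div}A .$$
Both assertions follow. ∎

By Lemma 5.2, a generic curve meets a given ordinary curve in $n-1$ ordinary points. In particular, a generic curve is ordinary.

### 6.3. A space of $n+1$ functions

Choose $a\ne0$ with $C(a)$ ordinary. Then choose $b\notin\{0,a\}$ generic. By Lemma 5.2, the intersection $C(a)\cap C(b)$ consists of $n-1$ ordinary points $q_1,\dots,q_{n-1}$, and these avoid the finite set $C(a)\cap\Pi(0)$.

Normalize $g_a$ and $g_b$ by
$$g_a(q_1)=g_b(q_1)=1 .$$
Let $V\subset K$ be the complex vector space spanned by their coefficients. It contains $1$.

**Lemma 6.2.** *We have $\dim V\le n+1$. For generic $c$, the polynomial $g_c$ can be normalized so that its coefficients lie in $V$.*

*Proof.* For an ordinary point $q$, let $L_q\subset K$ consist of $0$ and the functions with divisor $H_q-H_{q_1}$. This is a complex vector space of dimension at most one. By Lemma 6.1, it is spanned by $g_a(q)$ if $q\in C(a)$, and by $g_b(q)$ if $q\in C(b)$. In both cases $L_q\subset V$.

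By Lagrange interpolation, the coefficients of a polynomial of degree at most $n-1$ are complex linear combinations of its values at any $n$ distinct complex numbers. Choose one further ordinary point $q'$ on $C(a)$ and one further ordinary point $q''$ on $C(b)$. Then
$$V=L_{q_1}+\dots+L_{q_{n-1}}+L_{q'}+L_{q''},$$
so $\dim V\le n+1$.

For generic $c$, the curve $C(c)$ avoids the $q_j$, and meets each of $C(a)$ and $C(b)$ in $n-1$ ordinary points. This gives $2n-2\ge n$ distinct points. Normalize $g_c$ so that $g_c(q)\in L_q$ at one of them. By Lemma 6.1, the same then holds at all of them. Interpolation shows that the coefficients of $g_c$ lie in $V$. ∎

Choose $\varphi_1,\dots,\varphi_n$ such that $1,\varphi_1,\dots,\varphi_n$ span $V$. Let $U\subset M\setminus\{a,b\}$ be a ball centred at $0$ on which $q_1\notin\Pi(x)$.

**Lemma 6.3.** *The map $\varphi=(\varphi_1,\dots,\varphi_n)$ is a holomorphic coordinate system on $U$.*

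*Proof.* Near a point of $U$, the polynomial $G$ of Lemma 5.3(2) does not vanish at $q_1$, because $q_1\notin\Pi(x)$. So $g_a=G/G(q_1)$ is holomorphic on $U$, and $F_x|_a=g_a(x,\cdot)\,\mathcal P_k$ there. The same holds for $b$. In particular $\varphi$ is holomorphic, and it remains to prove that it is injective.

Suppose that $\varphi(x)=\varphi(y)$ with $x\ne y$. Then $F_x|_a=F_y|_a$ and $F_x|_b=F_y|_b$. By Lemma 4.1, this means
$$F_x+F_a=F_y+F_a,\qquad F_x+F_b=F_y+F_b .$$
By Lemma 2.3(3), the sum of two of the spaces $F_x,F_y,F_a,F_b$ always has dimension $2k+2$. Both spaces displayed contain $F_x+F_y$, so they equal it. Hence $F_x+F_y$ contains $F_a+F_b$, and equals it too.

Now $q_1\in\Pi(a)\cap\Pi(b)$ annihilates $F_a+F_b$, and therefore $F_x$. This contradicts $q_1\notin\Pi(x)$. ∎

### 6.4. Conclusion

Take $c\in U$ generic, and normalize $g_c$ as in Lemma 6.2. For each $\alpha$, the function
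$$\ell=g_c\bigl(p_\alpha(c)\bigr)$$
is a nonzero element of $V$. It is thus a nonzero affine function of the coordinates $\varphi$.

Let $x\in U\setminus\{c\}$ lie on the leaf of $u_\alpha$ through $c$. Near $x$, write $g_c=\lambda G$ as in Lemma 5.3(2). The factor $\lambda$ is holomorphic, because $g_c$ is holomorphic and some coefficient of $G$ is nonzero at $x$. Since $p_\alpha(c)=p_\alpha(x)\in\Pi(x)$, the polynomial $G(x,\cdot)$ vanishes at $\theta_\alpha(c)$. Hence $\ell(x)=0$.

In the coordinates $\varphi$, every leaf through a generic point of $U$ therefore lies in a hyperplane. So the Hessian of $u_\alpha$ vanishes on $\ker du_\alpha$ on a dense subset of $U$, and by continuity on all of $U$. All leaves are thus pieces of hyperplanes, and Theorem 1.2 shows that the web is algebraic in these coordinates. This proves Theorem 2.2, and with it Theorem 1.1. ∎
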